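\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title{A short proof that random points approximate geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(\gamma)=\int_0^1 f(\gamma,\dot\gamma)\,dt$ be a cost on paths in a convex domain, with $f$ convex and $p$-homogeneous in the velocity. Davis and Sethuraman showed that the minima and minimizers of three discrete costs on a random geometric graph converge almost surely to those of $F$. We give a short, self-contained proof which handles the three costs together and needs fewer hypotheses. One clause of their results, on the parametrization of piecewise geodesic minimizers when $p=1$, is false as stated. We give a counterexample and prove corrected versions.
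\end{abstract}

\maketitle

\section{Introduction}

A common way to estimate a geodesic from data is to join nearby sample points and to search the resulting graph for a cheapest path. This is the first step of ISOMAP \cite{TSL}, for instance, and one would like to know that it is consistent as the sample grows.

For Euclidean length on a submanifold, convergence of the distances was shown in \cite{BSLT}. Density dependent distances were treated in \cite{SO}, \cite{AvL}. For Euclidean length on more general compact sets, \cite{ALG} also obtains Hausdorff convergence of the paths. In a deterministic Riemannian setting, \cite{RW} studies discrete energies built from a local approximation of the squared distance.

Davis and Sethuraman \cite{DS} consider general kernels $f$, homogeneous of degree $p\ge1$, and three discrete costs: a linear interpolating cost $L_n$, a geodesic interpolating cost $G_n$, and a Riemann sum $H_n$. They prove convergence of the minima, and uniform and Hausdorff convergence of the minimizers, by Gamma convergence. Their proof imports lower semicontinuity, existence and regularity theorems from the calculus of variations. In the hardest case, $p=1$, it also uses a partition into boxes and two rounds of counting. We know of no other proof in this generality.

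The aim of this article is to prove these results from Jensen's inequality, the Arzel\`a--Ascoli theorem and the Borel--Cantelli lemma. There are three simplifications.

First, we work with the distance induced by $f^{1/p}$. A single local estimate for it (Lemma \ref{local}) shows that the three costs agree up to a factor $1+o(1)$, and also replaces the semicontinuity theorem. Second, one compactness statement (Lemma \ref{compact}) gives both the existence of geodesics and all of the path limits. Third, when $p=1$, we examine a \emph{fixed number of consecutive steps} of a minimizer, rather than all of its visits to a box. Freezing the kernel along such a block costs only $O(\epsilon_n^2)$, where $\epsilon_n$ is the connection radius. No preliminary count of vertices is then needed, and one union bound finishes the proof.

Several ingredients are borrowed. Rounding a geodesic to the sample is from \cite{BSLT}; see also \cite[Proposition 1]{ALG}. Comparison of a discrete energy with a power of the distance appears in \cite{RW}. Compactness through arclength parametrization is classical \cite[Section 2.5]{BBI}, and is used for graph paths in \cite[Theorem 1]{ALG}. Recovering speed from distance is also classical; see \cite{BM}, \cite{Bu}. The strict convexity argument in Lemma \ref{minimizing} is standard. Finally, the idea of using shortcuts to trap vertices in a thin tube, which holds few sample points, belongs to \cite{DS}. Each of these steps is proved below.

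Section \ref{results} gives the setting and results, and compares them with those of \cite{DS}. Section \ref{proof1} proves the main convergence theorem. Section \ref{proof2} deals with parametrizations when $p=1$. A standard sampling estimate is proved in Section \ref{appendix}.

\section{Setting and Results}\label{results}

Let $D\subset\R^d$, $d\ge1$, be the closure of a bounded, open, convex set, and fix distinct $a,b\in D$. Write $\Omega(u,v)$ for the set of Lipschitz paths $\gamma:[0,1]\to D$ from $u$ to $v$, and $S_\gamma$ for the image of $\gamma$. Set
\[
F(\gamma)=\int_0^1 f(\gamma(t),\dot\gamma(t))\,dt,
\qquad d_f(u,v)=\inf_{\Omega(u,v)}F .
\]
The symbols $\min F$ and $\argmin F$ refer to $\Omega(a,b)$. We assume, for some $p\ge1$ and $0<\lambda\le\Lambda$, that
\begin{itemize}
\item[(A0)] $f$ is continuous on $D\times\R^d$;
\item[(A1)] $f(x,\xi)$ is convex in $\xi$;
\item[(A2)] $f(x,t\xi)=t^pf(x,\xi)$ for $t>0$;
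\item[(A3)] $\lambda^p|\xi|^p\le f(x,\xi)\le\Lambda^p|\xi|^p$.
\end{itemize}

Let $X_1,X_2,\dots$ be independent with law $\nu$, whose density on $D$ is bounded above and below by positive constants. Let
\begin{equation}\label{rate}
\epsilon_n\to0,\qquad n\epsilon_n^d/\log n\to\infty .
\end{equation}
Two points $u,v$ of $\{a,b,X_1,\dots,X_n\}$ form an edge if $0<|u-v|<\epsilon_n$. Let $V_n(a,b)$ be the set of paths $\vv=(v_0,\dots,v_m)$ from $a$ to $b$ in this graph, with any number $m$ of steps. These standing assumptions are in force throughout.

\subsection{Interpolating and Riemann sum costs}

Let $l_{u,v}(t)=(1-t)u+tv$. For $u\ne v$, fix any $\gamma_{u,v}\in\Omega(u,v)$ along which $f(\gamma_{u,v},\dot\gamma_{u,v})=d_f(u,v)$ a.e. Such `quasinormal' minimizers exist by Lemma \ref{minimizing}. Given $\vv\in V_n(a,b)$, form $l_\vv$ and $\gamma_\vv$ by concatenating the paths $l_{v_i,v_{i+1}}$, respectively $\gamma_{v_i,v_{i+1}}$, allowing time $1/m$ for each. The three costs are
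\[
L_n(\vv)=F(l_\vv),\quad G_n(\vv)=F(\gamma_\vv),\quad
H_n(\vv)=\frac1m\sum_{i=0}^{m-1}f\big(v_i,m(v_{i+1}-v_i)\big).
\]
We let $E$ stand for any of $L,G,H$. By (A2),
\begin{equation}\label{edge}
E_n(\vv)=m^{p-1}\sum_{i=0}^{m-1}c_E(v_i,v_{i+1}),
\end{equation}
where $c_L(u,v)=F(l_{u,v})$, $c_G(u,v)=d_f(u,v)$ and $c_H(u,v)=f(u,v-u)$. The \emph{interpolation} of $\vv$ means $\gamma_\vv$ if $E=G$, and $l_\vv$ otherwise.

The \emph{arclength parametrization} $\hat\gamma$ of $\gamma\in\Omega(a,b)$ is given by
\begin{equation}\label{hat}
\hat\gamma\big(\sigma(t)/\sigma(1)\big)=\gamma(t),
\qquad \sigma(t)=\int_0^t f(\gamma,\dot\gamma)^{1/p}\,ds .
\end{equation}
This makes sense because $\gamma$ is constant on any interval where $\sigma$ is. We write $d_{haus}$ for Hausdorff distance, regarding $\vv$ as its set of vertices.

\begin{theorem}\label{main}
Let $p\ge1$ and $E\in\{L,G,H\}$. Almost surely, $E_n$ has a minimizer for all large $n$, and
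\[
\lim_{n\to\infty}\min E_n=\min F .
\]

Moreover, take any $\vv^{(n)}\in\argmin E_n$, with interpolations $\gamma_n$. Every subsequence has a further subsequence along which, for some $\gamma\in\argmin F$,
\begin{itemize}
\item[(i)] $\gamma_n\to\gamma$ uniformly if $p>1$, and $\hat\gamma_n\to\gamma$ uniformly if $p=1$;
\item[(ii)] $d_{haus}(\vv^{(n)},S_\gamma)\to0$.
\end{itemize}

If the minimizer of $F$ is unique up to reparametrization, (ii) holds along the whole sequence. If $p>1$ and the minimizer is unique, so does (i).
\end{theorem}

\subsection{Equal-time interpolations when $p=1$}

When $p=1$ the cost does not see the parametrization, so convergence of $\gamma_n$ itself is a separate question. The first two conditions below are those of \cite{DS}.

\begin{itemize}
\item[(Lip)] For some $C$, $|f(x,\xi)-f(y,\xi)|\le C|x-y||\xi|$ for all $x,y,\xi$.
\item[(Pythag)] For some $1<\alpha<\sqrt2$ and $c_0,c_1,\eta>0$, the inequality
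\[
f(x,w-u)+f(x,v-w)\ge f(x,v-u)+c_1r^\alpha
\]
holds whenever $x\in D$, $0<r<1$, the points $u,v,w$ are at mutual distances less than $\eta$, $|u-v|\le c_0r^{1/\alpha}$, and $w$ is at distance at least $r$ from the segment $[u,v]$.
\item[(Null)] Whenever $|u-v|$ is small enough, the set
\[
Z(u,v)=\{w\in D: d_f(u,w)+d_f(w,v)=d_f(u,v)\}
\]
has Lebesgue measure zero.
\end{itemize}

Call a minimizer of $G_n$ \emph{reduced} if deleting one vertex never gives another minimizer. A minimizer with the fewest steps is reduced, so reduced minimizers exist whenever minimizers do.

\begin{theorem}\label{equaltime}
Let $p=1$, and consider minimizers $\vv^{(n)}\in\argmin E_n$ in any of the following cases.
\begin{itemize}
\item[(a)] $E\in\{L,G,H\}$, (Lip) and (Pythag) hold, and for some $\kappa>0$,
\begin{equation}\label{thin}
n\epsilon_n^{1+\alpha(d-1)}=O(n^{-\kappa}).
\end{equation}
\item[(b)] $E=G$, and each $\vv^{(n)}$ is reduced.
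\item[(c)] $E=G$, and (Null) holds.
\end{itemize}
Almost surely, for every such choice of minimizers, every subsequence has a further subsequence along which the interpolations $\gamma_n$ converge uniformly to some $\gamma\in\argmin F$, and $d_{haus}(\vv^{(n)},S_\gamma)\to0$.
\end{theorem}

The standing assumptions alone are not enough, for any of the three costs.

\begin{prop}\label{counter}
There is an example with $d=2$ and $p=1$, satisfying the standing assumptions and with $f$ of class $C^1$ for $\xi\ne0$, in which $L_n=G_n=H_n$ and the following holds. Almost surely, some sequence of minimizers has interpolations with no uniformly convergent subsequence.
\end{prop}

\subsection{Remarks}
Statement numbers in \cite{DS}, and our comments on them, refer to the arXiv version.

\smallskip
\textbf{1.} \emph{Results recovered.}
Theorem \ref{main} contains \cite[Theorems 2.1, 2.2(1), 2.4 and Corollary 2.3]{DS}, and the convergence of minima in \cite[Theorems 2.2(2), 2.7, 2.8]{DS}. Together with Theorem \ref{equaltime}(a), it gives the rest of \cite[Theorems 2.7, 2.8]{DS}. Indeed, it is assumed there that $\epsilon_n=n^{-\delta}$ with $\delta>[1+\alpha(d-1)]^{-1}$, which implies \eqref{thin}.

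\smallskip
\textbf{2.} \emph{The clause that needs correction.}
The only remaining assertion is uniform subsequential convergence of $\gamma_n$ for arbitrary minimizers of $G_n$ when $p=1$ and $d\ge2$, in \cite[Theorem 2.2(2)]{DS}. Proposition \ref{counter} disproves it. The proof of \cite[Proposition 3.6]{DS} infers a strict triangle inequality from $w\notin S_{\gamma_{u,v}}$, and so takes $Z(u,v)=S_{\gamma_{u,v}}$ for nearby $u,v$. This is true if short geodesics are unique, but not in general. When it is true, (Null) holds, and Theorem \ref{equaltime}(c) gives the clause as stated. With no added hypothesis on $f$, the clause holds for reduced minimizers, and for all minimizers after reparametrization.

\smallskip
\textbf{3.} \emph{Hypotheses removed.}
We do not use the differentiability of $f$ assumed in \cite{DS}, or the other lower bound on $\delta$ imposed there. Conditions (Lip) and (Pythag) enter only in Theorem \ref{equaltime}(a). The conditions (Hilb) and (TrIneq) of \cite{DS} follow from (A1) and (A2) when $p=1$.

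\smallskip
\textbf{4.} \emph{Equal endpoints.}
The case $a=b$ is trivial. A round trip to a neighbor costs $O(\epsilon_n^p)$. By (A3) and Jensen's inequality, minimizers then have Euclidean length $O(\epsilon_n)$, and converge to the constant path.

\section{Proof of Theorem \ref{main}}\label{proof1}

The first two subsections are deterministic. The sample enters only in the third.

\subsection{Preliminaries}

Let $g=f^{1/p}$. Then $g(x,\cdot)$ is the gauge of the convex set $\{f(x,\cdot)\le1\}$, so it is convex and subadditive. Define speed, length and distance by
\[
\|\dot\gamma(t)\|=g(\gamma(t),\dot\gamma(t)),\qquad
\ell(\gamma)=\int_0^1\|\dot\gamma\|\,dt,\qquad
d_g(u,v)=\inf_{\Omega(u,v)}\ell ,
\]
and put $\ell_*=d_g(a,b)$. Length is unchanged by increasing affine changes of time. Hence $d_g$, which need not be symmetric, satisfies the triangle inequality, and $d_g(\gamma(s),\gamma(t))\le\int_s^t\|\dot\gamma\|$ for $s\le t$. By (A3) and Jensen's inequality,
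\begin{equation}\label{basic}
\lambda|u-v|\le d_g(u,v)\le\Lambda|u-v|,\qquad \ell(\gamma)^p\le F(\gamma).
\end{equation}
Let
\[
\omega(r)=\sup\big\{g(x,\xi)/g(y,\xi):\ x,y\in D,\ |x-y|\le\Lambda r/\lambda,\ |\xi|=1\big\}\ \ge1 .
\]
By uniform continuity and (A3), $\omega(r)\to1$ as $r\to0$.

\begin{lemma}[Local Estimate]\label{local}
If $u,v\in D$ and $|u-v|\le r$, then
\[
\omega(r)^{-1}g(u,v-u)\le d_g(u,v)\le F(l_{u,v})^{1/p}\le\omega(r)\,g(u,v-u).
\]
\end{lemma}

\begin{proof}
Let $\gamma\in\Omega(u,v)$. If $\gamma$ leaves the closed ball of radius $\Lambda r/\lambda$ about $u$, then $\ell(\gamma)\ge\Lambda r\ge g(u,v-u)$. Otherwise, by Jensen's inequality,
\[
\omega(r)\ell(\gamma)\ge\int_0^1g(u,\dot\gamma)\,dt\ge g(u,v-u).
\]
This proves the first inequality. The second follows from \eqref{basic}, and the third from the definition of $\omega$.
\end{proof}

In particular, wherever a path $\gamma$ is differentiable in $(0,1)$,
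\begin{equation}\label{speed}
\|\dot\gamma(t)\|=\lim_{h\downarrow0}d_g\big(\gamma(t),\gamma(t+h)\big)/h .
\end{equation}

\subsection{Compactness}

\begin{lemma}[Compactness]\label{compact}
Suppose that $\gamma_n\in\Omega(a,b)$, that $\ell(\gamma_n)\to\ell_*$, and that for some constant $M$,
\[
e_n:=\int_0^1\big(\|\dot\gamma_n\|-M\big)_+\,dt\to0 .
\]
Then a subsequence converges uniformly to some $\gamma\in\Omega(a,b)$ with $\ell(\gamma)=\ell_*$ and $\|\dot\gamma\|\le M$ a.e.
\end{lemma}

\begin{proof}
Let $\sigma_n(t)=\int_0^t\|\dot\gamma_n\|$. For $s\le t$,
\[
\lambda|\gamma_n(t)-\gamma_n(s)|\le d_g(\gamma_n(s),\gamma_n(t))
\le\sigma_n(t)-\sigma_n(s)\le M(t-s)+e_n .
\]
Since $e_n\to0$ and each pair $(\gamma_n,\sigma_n)$ is continuous, these pairs form a bounded, equicontinuous family. By Arzel\`a--Ascoli, a subsequence converges uniformly to a pair $(\gamma,\sigma)$. As $d_g$ is continuous, the limit obeys the same inequalities with $0$ in place of $e_n$. So $\gamma$ and $\sigma$ are Lipschitz, and \eqref{speed} gives $\|\dot\gamma\|\le\dot\sigma\le M$ a.e. Thus $\ell_*\le\ell(\gamma)\le\sigma(1)=\ell_*$.
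\end{proof}

\begin{lemma}[Minimizing Sequences]\label{minimizing}
There is a path $\gamma_*\in\Omega(a,b)$ with speed $\ell_*$ a.e., and $\min F=F(\gamma_*)=\ell_*^p$.

Moreover, if $\gamma_n\in\Omega(a,b)$ and $F(\gamma_n)\to\min F$, then a subsequence of $\hat\gamma_n$ converges uniformly to a minimizer of $F$. When $p>1$, so does a subsequence of $\gamma_n$.
\end{lemma}

\begin{proof}
If Lemma \ref{compact} applies with $M=\ell_*$, then the limit has length $\ell_*$ and speed at most $\ell_*$, hence speed exactly $\ell_*$ a.e. Its cost is $\ell_*^p$, which is minimal by \eqref{basic}.

Take any $\gamma_n\in\Omega(a,b)$ with $\ell(\gamma_n)\to\ell_*$. By \eqref{hat},
\[
d_g(\hat\gamma_n(s),\hat\gamma_n(t))\le\ell(\gamma_n)(t-s)\qquad\text{for }s\le t .
\]
So $\hat\gamma_n\in\Omega(a,b)$, and by \eqref{speed} its speed is at most $\ell(\gamma_n)$. Lemma \ref{compact} therefore applies to $\hat\gamma_n$ with $M=\ell_*$. This produces $\gamma_*$. It also proves the claim about $\hat\gamma_n$, since $F(\gamma_n)\to\ell_*^p$ forces $\ell(\gamma_n)\to\ell_*$ by \eqref{basic}.

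Now let $p>1$ and $F(\gamma_n)\to\ell_*^p$, and define $e_n$ with $M=\ell_*$. The function
\[
\phi(z)=z^p-\ell_*^p-p\ell_*^{p-1}(z-\ell_*),\qquad z\ge0,
\]
is convex and nonnegative, vanishes at $\ell_*$, and is strictly increasing on $[\ell_*,\infty)$. By Jensen's inequality, and since $\ell(\gamma_n)\ge\ell_*$,
\[
\phi(\ell_*+e_n)\le\int_0^1\phi\big(\max\{\|\dot\gamma_n\|,\ell_*\}\big)\,dt
\le\int_0^1\phi(\|\dot\gamma_n\|)\,dt\le F(\gamma_n)-\ell_*^p .
\]
Hence $e_n\to0$, and Lemma \ref{compact} applies to $\gamma_n$ with $M=\ell_*$.
\end{proof}

Since $a,b$ were arbitrary, $d_f=d_g^p$, and the paths $\gamma_{u,v}$ exist.

\subsection{Proof of Theorem \ref{main}}

Let $R_n=\sup_{x\in D}\min_{i\le n}|x-X_i|$. Fix a realization with $R_n/\epsilon_n\to0$. By Lemma \ref{net}, this event has probability $1$.

\smallskip\noindent\emph{Step 1: Minima.}
Let $N=\lceil2\ell_*/(\lambda\epsilon_n)\rceil$. Put $v_0=a$ and $v_N=b$, and for $0<i<N$ let $v_i$ be a point of $\{X_1,\dots,X_n\}$ nearest to $\gamma_*(i/N)$. For large $n$,
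\[
\lambda|v_{i+1}-v_i|\le d_g(v_i,v_{i+1})\le\ell_*/N+2\Lambda R_n<\lambda\epsilon_n .
\]
Discarding steps of length zero, we get $\vv\in V_n(a,b)$ with at most $N$ steps. By \eqref{edge},
\[
G_n(\vv)\le(\ell_*+2\Lambda NR_n)^p\to\ell_*^p .
\]
Erasing a loop strictly lowers \eqref{edge}. So each $E_n$ attains its minimum, and no minimizer repeats a vertex. As every value of $G_n$ is a value of $F$, we conclude that $\min G_n\to\min F$. By Lemma \ref{local} and \eqref{edge},
\begin{equation}\label{compare}
\omega(\epsilon_n)^{-p}H_n\le G_n\le L_n\le\omega(\epsilon_n)^pH_n
\qquad\text{on }V_n(a,b),
\end{equation}
so $\min L_n$ and $\min H_n$ have the same limit.

\smallskip\noindent\emph{Step 2: Minimizers.}
The number $F(\gamma_n)$ is either $L_n(\vv^{(n)})$ or $G_n(\vv^{(n)})$. By \eqref{compare},
\begin{equation}\label{minseq}
F(\gamma_n)=(1+o(1))\min E_n\to\min F,
\end{equation}
and Lemma \ref{minimizing} gives (i).

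For an edge $(u,v)$, both $l_{u,v}$ and $\gamma_{u,v}$ have speed at most $\Lambda\epsilon_n$. So, if $\vv^{(n)}$ has $m_n$ steps,
\begin{equation}\label{pieces}
\|\dot\gamma_n\|\le\Lambda m_n\epsilon_n\ \text{ a.e.},\qquad
d_{haus}(\vv^{(n)},S_{\gamma_n})\le\Lambda\epsilon_n/\lambda .
\end{equation}
The paths $\gamma_n$ and $\hat\gamma_n$ have the same image, and uniform convergence implies Hausdorff convergence of images. This gives (ii). Under the uniqueness assumptions the subsequential limits coincide, which proves the last assertions. \qed

\section{Proof of Theorem \ref{equaltime} and Proposition \ref{counter}}\label{proof2}

Here $p=1$, so that $f=g$, $F=\ell$, and $E_n$ is the sum of its edge costs. We continue to work on the event $R_n/\epsilon_n\to0$.

\subsection{Proof of Theorem \ref{equaltime}}

It is enough to find an integer $K$ such that, almost surely for all large $n$, every minimizer $(v_0,\dots,v_m)$ under consideration satisfies
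\begin{equation}\label{progress}
|v_{i+K}-v_i|\ge\epsilon_n\qquad\text{for }0\le i\le m-K .
\end{equation}
Indeed, \eqref{progress} gives $\lambda\epsilon_n\lfloor m_n/K\rfloor\le F(\gamma_n)$, so $m_n\epsilon_n$ is bounded by \eqref{minseq}. By \eqref{pieces}, the speeds $\|\dot\gamma_n\|$ are then bounded by some $M$. Lemma \ref{compact} yields uniform convergence to a minimizer of $F$, and \eqref{pieces} yields Hausdorff convergence.

Suppose \eqref{progress} fails at $i$, and write $u=v_i$, $v=v_{i+K}$. These vertices are distinct, so $(u,v)$ is an edge. Taking this shortcut cannot lower the cost, that is,
\begin{equation}\label{shortcut}
\sum_{j=i}^{i+K-1}c_E(v_j,v_{j+1})\le c_E(u,v).
\end{equation}
We rule this out in each case.

\smallskip\noindent\emph{Case (a).}
Fix $K$ with $\kappa(K-1)\ge4$. Implied constants below are nonrandom and independent of $n$ and $i$. By (Lip), $\omega(\epsilon_n)=1+O(\epsilon_n)$. The points $v_i,\dots,v_{i+K}$ are within $K\epsilon_n$ of each other. So Lemma \ref{local} and (Lip) give, for each of the $K+1$ edges $(y,z)$ in \eqref{shortcut},
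\[
c_E(y,z)=f(y,z-y)+O(\epsilon_n^2)=f(u,z-y)+O(\epsilon_n^2).
\]
Let $w$ be any of $v_{i+1},\dots,v_{i+K-1}$. By subadditivity and \eqref{shortcut},
\[
f(u,w-u)+f(u,v-w)\le\sum_{j=i}^{i+K-1}f(u,v_{j+1}-v_j)\le f(u,v-u)+O(\epsilon_n^2).
\]
Put $r_n=(\epsilon_n/c_0)^\alpha$. Then $|u-v|\le c_0r_n^{1/\alpha}$, and $\epsilon_n^2=o(r_n^\alpha)$ because $\alpha^2<2$. For large $n$, (Pythag) therefore forces $w$ into the $r_n$-neighborhood $T_n(u,v)$ of the segment $[u,v]$. As minimizers repeat no vertex, this tube contains $K-1$ sample points other than $u,v$.

For any $u,v$ with $|u-v|<\epsilon_n$, the tube has volume at most $(\epsilon_n+2r_n)(2r_n)^{d-1}$. Thus $\nu(T_n(u,v))\le q_n$, where $nq_n=O(n^{-\kappa})$ by \eqref{thin}. Condition on the positions of two of the vertices $a,b,X_1,\dots,X_n$, and sum over such pairs. The probability that the tube of some edge contains $K-1$ other sample points is then at most
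\[
(n+2)^2(nq_n)^{K-1}=O(n^{-2}).
\]
By Borel--Cantelli, this almost surely happens for only finitely many $n$.

\smallskip\noindent\emph{Cases (b) and (c).}
Take $K=2$. Since $c_G=d_g$ satisfies the triangle inequality, \eqref{shortcut} is an equality. Deleting $v_{i+1}$ then gives another minimizer, which is excluded in case (b). The equality also says that the sample point $v_{i+1}$ lies in $Z(u,v)$. In case (c), independence and Fubini's theorem show that, almost surely, no $X_k$ lies in $Z(u,v)$ for any sufficiently close $u,v\in\{a,b\}\cup\{X_j:j\ne k\}$. \qed

\subsection{Proof of Proposition \ref{counter}}

Let $\nu$ be uniform on $D=[-2,2]^2$, let $a=(-1,0)$ and $b=(1,0)$, and let $\epsilon_n$ satisfy \eqref{rate}. For every $x$, let $f(x,\cdot)$ be the norm whose unit ball consists of the points within Euclidean distance $1$ of $\{0\}\times[-1,1]$. This ball has a $C^1$ boundary, so $f$ is $C^1$ for $\xi\ne0$. As $\omega\equiv1$, the three costs coincide by \eqref{compare}.

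We have $f(x,\xi)\ge\xi_1$, with equality on the cone $|\xi_2|\le\xi_1$. So every path in $V_n(a,b)$ costs at least $2$, and any path whose steps all lie in this cone is a minimizer.

Divide the segment $[a,0]$ into $N_1=\lceil(R_n\epsilon_n)^{-1/2}\rceil$ equal parts, and $[0,b]$ into $N_2=\lceil2/\epsilon_n\rceil$ equal parts. Move each division point other than $a,b$ to a nearest point of $\{X_1,\dots,X_n\}$. For large $n$, both spacings are at most $\epsilon_n/2$, and $R_n$ is negligible compared with either. The resulting steps are thus edges, and lie in the cone. So they form a minimizer.

Either interpolation $\gamma_n$ of this minimizer satisfies $|\gamma_n(t_n)|\le R_n$ at time $t_n=N_1/(N_1+N_2)$. Since $N_2/N_1\to0$, we have $t_n\to1$, whereas $\gamma_n(1)=b$. Hence no subsequence is equicontinuous, and none converges uniformly. \qed

\section{Appendix}\label{appendix}

For completeness, we include the usual covering argument (cf.\ \cite[Proposition 5.1]{DS}).

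\begin{lemma}[Nearest-Neighbor Rate]\label{net}
Almost surely, $R_n/\epsilon_n\to0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the diameter of $D$, and let $0<r\le\Delta$. For $x\in D$, convexity shows that $x+(r/\Delta)(D-x)$ lies in both $D$ and the closed ball $B(x,r)$. Hence $\nu(B(x,r))\ge cr^d$, with $c>0$ independent of $x$ and $r$.

A maximal $r$-separated subset of $D$ has at most $Cr^{-d}$ points, and the balls of radius $r$ about them cover $D$. If $R_n>2r$, one of these balls contains none of $X_1,\dots,X_n$. Therefore
\[
\mathbb P(R_n>2r)\le Cr^{-d}e^{-cnr^d}.
\]
With $r^d=3\log n/(cn)$, the right side is $O(n^{-2})$. By Borel--Cantelli, almost surely $R_n=O\big((\log n/n)^{1/d}\big)$, which is $o(\epsilon_n)$ by \eqref{rate}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AvL} M. Alamgir and U. von Luxburg, Shortest path distance in random $k$-nearest neighbor graphs, \emph{Proc. ICML} (2012); arXiv:1206.6381.

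\bibitem{ALG} E. Arias-Castro and T. Le Gouic, Unconstrained and curvature-constrained shortest-path distances and their approximation, arXiv:1706.09441.

\bibitem{BSLT} M. Bernstein, V. de Silva, J. C. Langford and J. B. Tenenbaum, Graph approximations to geodesics on embedded manifolds, technical report, Stanford University (2000).

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, Amer. Math. Soc. (2001).

\bibitem{Bu} A. Y. Burtscher, Length structures on manifolds with continuous Riemannian metrics, arXiv:1212.6962.

\bibitem{BM} H. Busemann and W. Mayer, On the foundations of calculus of variations, \emph{Trans. Amer. Math. Soc.} \textbf{49} (1941), 173--198.

\bibitem{DS} E. Davis and S. Sethuraman, Approximating geodesics via random points, \emph{Ann. Appl. Probab.} \textbf{29} (2019), 1446--1486; arXiv:1711.06952.

\bibitem{RW} M. Rumpf and B. Wirth, Variational time discretization of geodesic calculus, arXiv:1210.2097.

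\bibitem{SO} Sajama and A. Orlitsky, Estimating and computing density based distance metrics, \emph{Proc. ICML} (2005).

\bibitem{TSL} J. B. Tenenbaum, V. de Silva and J. C. Langford, A global geometric framework for nonlinear dimensionality reduction, \emph{Science} \textbf{290} (2000), 2319--2323.

\end{thebibliography}

\end{document}
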